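\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}[2][]{\mathsf{E}_{#1}\!\left[#2\right]}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\SNR}{\textnormal{SNR}}
\newcommand{\Iz}{\textnormal{I}_0}
\newcommand{\K}{\textnormal{K}}
\newcommand{\dd}{\,\textnormal{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}

\title{A Short Derivation of the High-SNR Cut-Off Rate\\ of Ricean Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the expansions, due to Lapidoth and Miliou,
of the cut-off rate of the memoryless Ricean fading channel at high
signal-to-noise ratio (SNR). A single elementary estimate on the
Bhattacharyya kernel yields both the upper and the lower bound, under
a peak or an average power constraint, with or without partial side
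information at the receiver.

The proof also covers side information together with a non-zero
specular component, and it determines the cut-off rate to within
$O(1/\log\SNR)$. This is precise enough to tell the two power
constraints apart.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the cut-off rate of a fading channel
whose fading is not fully known to the receiver. Lapidoth and Miliou
\cite{LM} showed that this rate equals $\log\log\SNR$ plus a constant
plus $o(1)$. They found the constant for non-coherent Ricean fading and
for Rayleigh fading with partial side information.

Their proof has three parts. The upper bound uses a three-parameter
output density, estimates of a Bessel integral, asymptotics of the
incomplete Gamma function, and three successive limits. The lower bound
uses a comparison with the noiseless channel. Side information is then
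added by two interchanges of limit and expectation and by identities
for special functions.

We replace all three parts by one observation. In the coordinate
$t=\frac12\log(1+|x|^2)$ the Bhattacharyya kernel is nearly a
convolution kernel. Its integral against the uniform measure on
$0\le t\le L$ is therefore constant, up to an error that decays
exponentially away from the two ends. The uniform measure gives the
lower bound. Adding one point mass at each end makes up for the error
and gives the upper bound.

Several ingredients are known. The inequality behind our upper bound
is a special case of the duality bound of \cite[Prop.~1]{LM}, which for
finite alphabets goes back to \cite{Blahut,CK}; we include its short
proof. The formula for the Ricean kernel appears in \cite{LM}, and our
input law is a variant of the log-uniform law of \cite{Moser,LM}. The
point masses are modelled on the theory of the magnitude of metric
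spaces, where Lebesgue measure on an interval plus a unit mass at each
end is known to integrate $e^{-|t-t'|}$ to a constant. This is
\cite[Thm.~2]{Willerton}, attributed there to Leinster and Speyer.
Cauchy--Schwarz arguments with boundary corrections are also used for
Sidon sets \cite{HZ,Cintioli}. Our contribution is the estimate of
Proposition~\ref{prop:flat} and its use for both bounds at once. No
result from these works is assumed below.

The remainder of this section recalls the definition of the cut-off
rate. Section~\ref{sec:general} gives two bounds that hold for every
channel. Section~\ref{sec:Ricean} describes the fading channel and
states the expansions, and Section~\ref{sec:derivation} derives them.

\subsection{The Cut-Off Rate for Constrained Inputs}

Let a memoryless channel have output densities $w(\cdot|x)$ with
respect to a $\sigma$-finite measure $\mu$. Let $g\ge0$ be a cost
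function and $\Upsilon$ the allowed cost. Gallager's function
\cite{Gallager} at $\varrho=1$ is
\begin{equation}\label{eq:E0}
 E_0(1,\Q,r)\triangleq-\log\int\left(\int
 e^{r(g(x)-\Upsilon)}\sqrt{w(y|x)}\dd\Q(x)\right)^{2}\dd\mu(y).
\end{equation}
Logarithms are natural. As in \cite{LM}, the cut-off rate $R_0$ is the
supremum of \eqref{eq:E0} over the \emph{admissible} pairs $(\Q,r)$.
These consist of an input law with $\E[\Q]{g(X)}\le\Upsilon$ and a
number $r\ge0$, which must be zero unless $\E[\Q]{g(X)}=\Upsilon$ and
$\E[\Q]{g^3(X)}<\infty$. Under a peak constraint we require instead
that $g(X)\le\Upsilon$ almost surely and that $r=0$. In either case
every admissible pair satisfies
\begin{equation}\label{eq:slack}
 \E[\Q]{r\,(g(X)-\Upsilon)}=0.
\end{equation}

\section{Bounds for General Alphabets}\label{sec:general}

The Bhattacharyya kernel of the channel is
\[
 B(x,x')\triangleq\int\sqrt{w(y|x)\,w(y|x')}\dd\mu(y)\in[0,1].
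\]
For positive measures $\nu,\nu'$ on the input alphabet, put
\[
 B\nu(x)\triangleq\int B(x,x')\dd\nu(x'),\qquad
 \ip{\nu}{\nu'}\triangleq\int B\nu\dd\nu'.
\]
By Tonelli's theorem $\ip{\nu}{\nu'}=\int F_\nu F_{\nu'}\dd\mu$, where
$F_\nu(y)=\int\sqrt{w(y|x)}\dd\nu(x)$. The form $\ip{\cdot}{\cdot}$
thus obeys the Cauchy--Schwarz inequality, and
\[
 E_0(1,\Q,r)=-\log\ip{\Q_r}{\Q_r},\qquad
 \dd\Q_r\triangleq e^{r(g-\Upsilon)}\dd\Q.
\]
Taking $r=0$, we see that every law $\Q$ that meets the constraint
gives
\begin{equation}\label{eq:lower}
 R_0\ge-\log\ip{\Q}{\Q}.
\end{equation}
In the other direction we have the following.

\begin{proposition}\label{prop:upper}
Let $\nu$ be a finite positive measure with $B\nu\ge c\,e^{-h}$
everywhere, where $c>0$ is a constant and $h\ge0$ is measurable. Then
every admissible pair satisfies
\begin{equation}\label{eq:upper}
 E_0(1,\Q,r)\le\log\frac{\ip{\nu}{\nu}}{c^2}+2\,\E[\Q]{h(X)}.
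\end{equation}
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, the hypothesis, and Jensen's
inequality together with \eqref{eq:slack},
\[
 \sqrt{\ip{\nu}{\nu}\ip{\Q_r}{\Q_r}}\ge\int B\nu\dd\Q_r
 \ge c\,\E[\Q]{e^{r(g(X)-\Upsilon)-h(X)}}\ge c\,e^{-\E[\Q]{h(X)}}.
\]
Now take logarithms.
\end{proof}

In the language of \cite{LM}, we have chosen the output density
$F_\nu^2/\ip{\nu}{\nu}$. We shall never need to compute it.

\section{The Ricean Fading Channel}\label{sec:Ricean}

When $x\in\mathbb C$ is sent, the receiver observes side information
$S$ and the signal
\[
 Y=Hx+Z.
\]
The fading $H$ has mean $d\in\mathbb C$ and unit variance, and the pair
$(H-d,S)$ is jointly circularly symmetric Gaussian. The noise
$Z\sim\mathcal N_{\mathbb C}(0,\sigma^2)$, with $\sigma>0$, is
independent of $(H,S)$. The input has no effect on the law of
$(H,S,Z)$. We write $\epsilon^2$ for the variance of $H$ given $S$, and
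we assume $0<\epsilon\le1$. The value $\epsilon=1$ means that $S$ is
useless. The cost is $g(x)=|x|^2$, the allowed peak or average power is
$\Es$, and $\SNR\triangleq\Es/\sigma^2$.

The high-SNR capacity of this channel was found in \cite{Moser}. The
structure of the inputs that optimize its error exponents, and its
cut-off rate at low power, are studied in \cite{Gursoy}. For Rayleigh
fading, \cite{Godavarti} recovers the leading term $\log\log\SNR$ of
capacity by Bhattacharyya packing in the same log-variance coordinate
that we use.

To state the result, let
\[
 \Iz(\xi)=\int_0^{2\pi}e^{\xi\cos\theta}\frac{\dd\theta}{2\pi},
 \qquad
 \K(\xi)=\int_0^1\frac{\dd z}{\sqrt{(1-z^2)(1-\xi^2z^2)}},
\]
and define
\begin{equation}\label{eq:c}
 D\triangleq\frac{\E{H\,|\,S}}{\epsilon},\qquad
 c\triangleq\pi\,\E{e^{-|D|^2/2}\;\Iz^2\bigl(|D|^2/4\bigr)}.
\end{equation}
Here $D\sim\mathcal N_{\mathbb C}(d/\epsilon,\epsilon^{-2}-1)$. Since
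$0<\Iz(\xi)\le e^{\xi}$ for $\xi\ge0$, we have $0<c\le\pi$.

\begin{theorem}
Fix $d\in\mathbb C$ and $0<\epsilon\le1$. As $\SNR\to\infty$,
\begin{equation}\label{eq:main}
 R_0=\log\Lambda-\log(2c)+O\!\left(\frac1{\log\SNR}\right),
\end{equation}
where $\Lambda=\log\SNR$ under the peak constraint and
$\Lambda=\log\SNR+\log\log\SNR$ under the average constraint. In
particular, the following hold under either constraint. Without side
information ($\epsilon=1$),
\begin{equation}\label{eq:noSI}
 R_0=\log\log\SNR+\frac{|d|^2}{2}-\log(2\pi)
 -2\log\Iz\!\left(\frac{|d|^2}{4}\right)+o(1).
\end{equation}
For Rayleigh fading with partial side information ($d=0$,
$0<\epsilon<1$),
\begin{equation}\label{eq:SI}
 R_0=\log\log\SNR+\log\frac1{\epsilon^2}
 -\log\K\bigl(\sqrt{1-\epsilon^4}\bigr)-\log4+o(1).
\end{equation}
\end{theorem}

Expansions \eqref{eq:noSI} and \eqref{eq:SI} are the main results of
\cite{LM}. The sharper form \eqref{eq:main} shows in addition that
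relaxing the peak constraint to an average constraint gains
$(\log\log\SNR+O(1))/\log\SNR$ nats.

\section{Derivations for the Ricean Channel}\label{sec:derivation}

Implied constants in this section depend only on $d$ and $\epsilon$.

\subsection{The Kernel}

Multiply the input by $\epsilon/\sigma$ and the received signal by
$1/\sigma$. This leaves $R_0$ unchanged, with the allowed power now
equal to $P\triangleq\epsilon^2\,\SNR$. Given $S$, the received signal
becomes $\mathcal N_{\mathbb C}(Dx,1+|x|^2)$. We take $\mu$ to be the
product of Lebesgue measure and the law of $S$. We describe an input
$x$ by the coordinates
\[
 t=\tfrac12\log(1+|x|^2)\ge0,\qquad\theta=\arg x,
\]
and likewise $x'$ by $t',\theta'$.

Completing the square shows that the Bhattacharyya coefficient of
$\mathcal N_{\mathbb C}(a,v)$ and $\mathcal N_{\mathbb C}(a',v')$ is
$\frac{2\sqrt{vv'}}{v+v'}\exp\bigl(-\frac{|a-a'|^2}{2(v+v')}\bigr)$.
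Averaging over $S$ gives
\begin{equation}\label{eq:B}
 B(x,x')=\frac{\Phi(q)}{\cosh(t'-t)},\qquad
 q=\frac{|x-x'|^2}{e^{2t}+e^{2t'}},\qquad
 \Phi(q)\triangleq\E{e^{-q|D|^2/2}}.
\end{equation}
On $[0,\infty)$ the function $\Phi$ is non-increasing, takes values in
$(0,1]$, and is Lipschitz with constant $\kappa/2$, where
$\kappa\triangleq\E{|D|^2}$. As $0\le q\le2$, it follows that
\begin{equation}\label{eq:sandwich}
 \Phi(2)\,e^{-|t-t'|}\le B(x,x')\le2e^{-|t-t'|}.
\end{equation}

For $L>0$, let $m$ be the measure $\dd t\dd\theta/(2\pi)$ on the disc
$\{t\le L\}$. Its total mass is $L$.

\begin{proposition}\label{prop:flat}
Let $A=4+2\kappa$. For every input $x$ with $t\le L$,
\begin{equation}\label{eq:flat}
 |Bm(x)-c|\le A\,(e^{-t}+e^{t-L}).
\end{equation}
Consequently,
\begin{equation}\label{eq:energy}
 \ip{m}{m}\le cL+2A.
\end{equation}
\end{proposition}

\begin{proof}
Put $u=t'-t$ and $\phi=\theta'-\theta$. We compare $B$ with the
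convolution kernel
\[
 k(u,\phi)=\frac{\Phi(q_0)}{\cosh u},\qquad
 q_0=1-\frac{\cos\phi}{\cosh u}\ge0.
\]
Since $e^{2t}+e^{2t'}=2e^{t+t'}\cosh u$, expanding $|x-x'|^2$ gives
\[
 q=1-\frac{1+|x||x'|\cos\phi}{e^{t+t'}\cosh u}.
\]
From $e^t-e^{-t}\le|x|\le e^t$ and the same bounds for $x'$ we get
$0\le e^{t+t'}-|x||x'|\le2\cosh u$. Hence
\[
 |q-q_0|\le\frac{1+2\cosh u}{e^{t+t'}\cosh u}\le3e^{-t-t'},
\]
and so $|B-k|\le2\kappa e^{-t-t'}$. Replacing $B$ by $k$ in $Bm(x)$
therefore changes it by at most $2\kappa e^{-t}$. Next, as
$0\le k\le2e^{-|u|}$, extending the range of $u$ from $[-t,L-t]$ to the
whole line adds at most $2e^{-t}+2e^{t-L}$.

For \eqref{eq:flat} it remains to check that the full integral of $k$
is $c$. The substitution $\tan\psi=\sinh u$ has $\cos\psi=1/\cosh u$
and $\dd\psi=\dd u/\cosh u$, so
\begin{equation}\label{eq:angles}
 \int_{-\infty}^{\infty}\int_0^{2\pi}k(u,\phi)\frac{\dd\phi}{2\pi}\dd u
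 =\pi\,\E{\Phi(1-\cos\Psi\cos\Theta)},
\end{equation}
where $\Psi$ is uniform on $(-\pi/2,\pi/2)$ and $\Theta$ is an
independent uniform angle. Because $\cos\Theta$ has a symmetric law, we
may take $\Psi$ to be uniform on the whole circle too. Modulo $2\pi$,
the angle $\Psi-\Theta$ is then uniform and independent of $\Theta$, so
$\Psi+\Theta=(\Psi-\Theta)+2\Theta$ is uniform and independent of
$\Psi-\Theta$. The identity
$2\cos\Psi\cos\Theta=\cos(\Psi+\Theta)+\cos(\Psi-\Theta)$ now gives
\[
 \E{e^{-\xi(1-\cos\Psi\cos\Theta)/2}}=e^{-\xi/2}\,\Iz^2(\xi/4),
 \qquad \xi\ge0.
\]
Averaging over $\xi=|D|^2$ shows that \eqref{eq:angles} equals $c$.

Finally, \eqref{eq:energy} follows by integrating \eqref{eq:flat}
against $m$.
\end{proof}

\subsection{The Cut-Off Rate}

Both bounds use the same $L$. For large $P$, define $L\ge1$ by
\begin{equation}\label{eq:L}
 e^{2L}=\begin{cases}
 1+P&\text{under the peak constraint,}\\
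 2L\,(1+P)&\text{under the average constraint.}
 \end{cases}
\end{equation}
Taking logarithms gives first $2L\sim\log\SNR$ and then
$2L=\Lambda+O(1)$. Thus \eqref{eq:main} is equivalent to
\[
 R_0=\log(L/c)+O(1/L).
\]

\subsubsection{Upper Bound}

Add to $m$ a point mass at the center of the disc and another at a
point $x_L$ of its boundary:
\[
 \nu=m+M(\delta_0+\delta_{x_L}),\qquad M=A/\Phi(2).
\]
By \eqref{eq:sandwich}, the two masses contribute at least
$A(e^{-t}+e^{-|t-L|})$ to $B\nu(x)$. For $t\le L$ this covers the error
in \eqref{eq:flat}, so $B\nu(x)\ge c$. For $t>L$ it is by itself at
least $c\,e^{-(t-L)}$, because $A\ge\pi\ge c$.
Proposition~\ref{prop:upper} therefore applies with
\[
 h(x)=\max\{t-L,0\}.
\]

Under the peak constraint $h(X)=0$ almost surely. Under the average
constraint we use $h(x)\le e^{2(t-L)}=(1+|x|^2)e^{-2L}$ and
\eqref{eq:L} to get $\E[\Q]{h(X)}\le1/(2L)$. Moreover $B\le1$, and
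$Bm\le4$ by \eqref{eq:sandwich}, so \eqref{eq:energy} gives
\[
 \ip{\nu}{\nu}\le\ip{m}{m}+16M+4M^2\le cL+O(1).
\]
Substituting into \eqref{eq:upper}, we obtain
\[
 R_0\le\log\frac{cL+O(1)}{c^2}+\frac1L=\log\frac Lc+O(1/L).
\]

\subsubsection{Lower Bound}

The law $\Q=m/L$ meets the constraint. In the peak case it is supported
on $|x|^2\le P$, and in the average case
\[
 \E[\Q]{1+|X|^2}=\frac{e^{2L}-1}{2L}\le1+P.
\]
By \eqref{eq:lower} and \eqref{eq:energy},
\[
 R_0\ge\log\frac{L^2}{cL+2A}=\log\frac Lc+O(1/L).
\]
This proves \eqref{eq:main}.

\subsection{The Constant Without and With Side Information}

Under both constraints $\log\Lambda=\log\log\SNR+o(1)$, so all that is
left is to evaluate $c$. If $\epsilon=1$ then $D=d$, and
\eqref{eq:noSI} can be read off from \eqref{eq:c} and \eqref{eq:main}.

If $d=0$ and $\epsilon<1$, then $|D|^2$ is exponential with mean
$\kappa=\epsilon^{-2}-1$, so $\Phi(q)=1/(1+\kappa q/2)$. We compute $c$
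from \eqref{eq:angles}. First average over $\Theta$, using
$\E{(a-b\cos\Theta)^{-1}}=\bigl((a-b)(a+b)\bigr)^{-1/2}$ with
$a=1+\kappa/2$ and $b=(\kappa/2)\cos\Psi$. Since $\cos\Psi$ has the law
of $\cos2\omega$ for $\omega$ uniform on $(0,\pi/2)$, we find
\begin{align*}
 c&=2\int_0^{\pi/2}
 \frac{\dd\omega}{\sqrt{(1+\kappa\sin^2\omega)(1+\kappa\cos^2\omega)}}\\
 &=2\epsilon^2\int_0^\infty\frac{\dd v}{\sqrt{(1+v^2)(1+\epsilon^4v^2)}}\\
 &=2\epsilon^2\,\K\bigl(\sqrt{1-\epsilon^4}\bigr).
\end{align*}
The second equality is the substitution $\tan\omega=\epsilon v$, and
the third is the substitution $v=z/\sqrt{1-z^2}$. Inserting this value
into \eqref{eq:main} gives \eqref{eq:SI} and completes the proof of the
theorem. \qed

\end{document}
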